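\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Rdef}{R^{\mathrm{def}}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
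\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\co}{\colon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Deformation $K$--theory of hyperbolic groups]{The deformation $K$--theory of a cubulated hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact, nonpositively curved cube complex whose fundamental group $G$ is word-hyperbolic. We show that every map from $X$ to $B\GL(R)^+$ lifts to $B\GL(R)$, and likewise for other plus constructions arising from group completion. A parametrized form of the argument computes the deformation $K$--theory spectrum of $G$, without inverting the Bott element, from the stable homotopy type of $X$.

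Three consequences follow. With finite coefficients, the general linear deformation $K$--theory of $G$ agrees with the topological $K$--theory of $X$ in all positive degrees. If $G$ has cohomological dimension two, this holds integrally, and in the unitary case as well. Finally, every closed orientable hyperbolic $3$--manifold group has an $S^3$--family of unitary characters that is not stably geometric, which answers a question of Ramras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map from a space $X$ to a topological monoid $M$ determines a map from $X$ to the homotopy group completion $\Omega BM$, but the group completion usually receives many more maps than $M$ does. Ramras~\cite{R} proved that $\pi_k(\Omega BM)\cong[S^k,M]/\pi_0M$ for $k>0$ when $M$ is homotopy commutative in a strong sense. He also observed that nothing of the kind is true for the monoids of algebraic $K$--theory, where the plus construction intervenes. We show that the plus construction creates no new maps once spheres are replaced by suitable negatively curved spaces. The same method then computes the deformation $K$--theory of their fundamental groups.

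By a \emph{hyperbolic cube complex} we mean a compact, nonpositively curved cube complex whose components have word-hyperbolic fundamental groups. The groups that occur include the fundamental groups of closed hyperbolic $3$--manifolds~\cite{BW} and of closed arithmetic hyperbolic manifolds of simplest type~\cite{BHW}, torsion-free finitely presented $C'(1/6)$ groups~\cite{Wise}, random groups at density less than $1/6$~\cite{OW}, and hyperbolic free-by-cyclic groups~\cite{HaW}.

\begin{theorem}\label{thm:plus}
Let $\Gamma_0\subset\Gamma_1\subset\cdots$ be the automorphism groups of the objects $0,1,\ldots$ in a permutative groupoid with object monoid $\mathbb N$ and injective stabilization maps, and let $\Gamma_\infty$ be their union. For every connected hyperbolic cube complex $X$, the map
$$[X,B\Gamma_\infty]\longrightarrow[X,B\Gamma_\infty^+]$$
is surjective.
\end{theorem}

Here $\bbZ\times B\Gamma_\infty^+$ is the homotopy group completion of $\coprod_nB\Gamma_n$. Taking $\Gamma_n=\GL_n(R)$, we see that one closed hyperbolic $k$--manifold carries flat bundles representing all the elements of $K_k(R)$, for all rings $R$. In the classical description of Hausmann and Vogel~\cite{HV}, the base is a homology sphere that depends on the element. Taking $\Gamma_n=\Lambda\wr\Sigma_n$, we see that stable maps from $X$ to $B\Lambda$ come from ordinary maps on finite covers of $X$. The closest earlier results of this type are those of Gaifullin~\cite{Gaifullin}, Sun~\cite{Sun} and Liu--Sun~\cite{LS}, which realize homology classes on the finite covers of a fixed manifold.

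Our main result concerns Carlsson's deformation $K$--theory. This is the connective spectrum $\K(G)$ obtained by group completing $\coprod_n\Hom(G,\U(n))_{h\U(n)}$, or the analogous monoid formed from $\GL_n(\bbC)$. Sending a family of representations to the associated vector bundle gives the topological Atiyah--Segal map~\cite{R-TAS}
$$\alpha_m\co\K_m(G)\longrightarrow K^{-m}(BG).$$
Using Yang--Mills theory, Ramras showed that the two sides agree for $m>0$ when $G$ is the fundamental group of an aspherical surface. He suggested that for many groups they should agree in all degrees above roughly the cohomological dimension~\cite{R-YM}. This statement has the form of the Quillen--Lichtenbaum conjecture. The published cases are built from free groups and surface groups by free and direct products~\cite{L-prod,L-Bott,R-exc}, and the statement is false for the Heisenberg group~\cite{L-prod}. Recently Willett~\cite{Willett} has studied an Atiyah--Segal map for approximate representations, and Bunke~\cite{Bunke} has compared group completions of representation spaces with $E$--theory.

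For hyperbolic cube complexes there is a formula for the whole spectrum. Regard $\Map(\Delta^q,\U(n))$, or $\Map(\Delta^q,\GL_n(\bbC))$, as a \emph{discrete} group $\Gamma_n$, and let $\bK(\Delta^q)$ be the connective spectrum obtained by group completing $\coprod_nB\Gamma_n$. In the general linear case this is the algebraic $K$--theory of the ring of continuous functions on $\Delta^q$. For a finite complex $X$, set
$$\bL(X)=\bigl|\,[q]\longmapsto\tau_{\geqs0}F(X_+,\bK(\Delta^q))\,\bigr|,$$
where $F$ denotes the function spectrum. Without the connective covers the realization would be $F(X_+,\ku)$. The construction is modeled on the semi-topological $K$--theory of Friedlander and Walker~\cite{FW}.

\begin{theorem}\label{thm:main}
Let $G$ be the fundamental group of a connected hyperbolic cube complex $X$. In both the unitary and the general linear case, the natural map
$$\lambda\co\K(G)\longrightarrow\bL(X)$$
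is an equivalence of spectra.
\end{theorem}

In the next two statements, $G$ is as in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:finite}
In the general linear case, the map
$$\K_m(G;\bbZ/n)\longrightarrow K^{-m}(BG;\bbZ/n)$$
is bijective for all $m\geqs1$ and injective for $m=0$, for every $n\geqs 2$.
\end{corollary}

The range does not depend on the dimension of $G$. By contrast, the integral map $\alpha_m$ is never surjective if $H^{m+2k}(G;\bbQ)\neq0$ for some $k>0$~\cite{BR}.

\begin{corollary}\label{cor:two}
Suppose that $G$ has cohomological dimension at most $2$. In both the unitary and the general linear case, $\alpha_m$ is an isomorphism for all $m\geqs1$, and $\K_0(G)\cong\bbZ\oplus\mathrm{Tors}\,H^2(G;\bbZ)$.
\end{corollary}

This extends the theorem of~\cite{R-YM} from hyperbolic surface groups to the small cancellation, random and free-by-cyclic groups listed above. The proof uses no gauge theory.

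A family of characters $S^m\to\Hom(G,\U(n))/\U(n)$ is called \emph{stably geometric} if its sum with some constant character lifts, up to homotopy, to a family of representations. This always holds for $m\leqs2$~\cite[Proposition 7.3]{R}, and Ramras asked whether it can ever fail~\cite[Question 7.7]{R}.

\begin{corollary}\label{cor:three}
The fundamental group of every closed orientable hyperbolic $3$--manifold has an $S^3$--family of unitary characters that is not stably geometric.
\end{corollary}

We do not determine whether $\alpha_m$ is an integral isomorphism for large $m$ when $G$ has dimension greater than two. Theorem~\ref{thm:main} reduces this to a question in which $G$ does not appear (Question~\ref{q}).

The proofs go as follows. A map from a complex $B$ to a group completion can be represented by a bundle that is flat except that it gains trivial summands along certain strata (Section~\ref{sec:gc}). These summands are indexed by a partial covering space of $B$. If the partial cover extends to a finite cover, the class is a difference of flat bundles. In Section~\ref{sec:sparse} we show that such an extension exists after pulling back along a \emph{sparse} map $X\to B$, that is, a cubical map whose uncollapsed hyperplanes either cross or lie far apart. In Section~\ref{sec:construct} we show that every cubical map is stably equal to the transfer of a sparse one, up to maps that factor through complexes of lower dimension. Both theorems then follow by induction.

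Several ingredients are borrowed. Lemma~\ref{lem:swap} is a form of the canonical completion and retraction of Haglund and Wise~\cite{HW}. We use separability in the manner of Scott~\cite{Scott}, and our deformations of flat bundles are bending deformations~\cite{JM}. The idea of pushing walls far apart is in the spirit of strict hyperbolization~\cite{CD}.

\section*{Notation and conventions}

We write $[X,Y]$ for unbased homotopy classes and $|\cC|$ for the classifying space of a category. Realizations of simplicial spaces and spectra are homotopy colimits. A map from $S^m$ to a group-like $H$--space \emph{represents} the element of $\pi_m$ obtained by translating its value at the basepoint to the identity. For $m=0$ this is the difference of its two values.

Finite covers need not be connected or surjective. A finite cover $p\co X'\to X$ has a stable transfer $\tr_p\co\Sigma^\infty X_+\to\Sigma^\infty X'_+$, and we write $p_!$ for the maps it induces. On maps into the classifying space of a symmetric monoidal category, $p_!$ is the sum over the fibers of $p$~\cite{KP}.

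Cube complexes, other than universal covers, are compact and nonpositively curved. We subdivide them cubically at least twice, so that they are regular CW complexes and their hyperplanes are two-sided. The face poset of a regular CW complex $Z$ is denoted $P(Z)$, and we identify $|P(Z)|$ with $Z$. A functor on $P(Z)$ \emph{refines} to any subdivision, by sending each new cell to the smallest old cell containing it.

\section{The homotopy group completion}\label{sec:gc}

Let $\cV$ be a symmetric monoidal groupoid equivalent to one of those in Theorem~\ref{thm:plus}. For a finite set $S$, let $1^S$ be the sum of copies of the generator indexed by $S$. We use two models for the group completion of $|\cV|$, both due to Quillen~\cite{Grayson}.

The objects of $\cV^{-1}\cV$ are pairs $(A,E)$ of objects of $\cV$. A morphism $(A,E)\to(A',E')$ is an isomorphism class of triples consisting of an object $C$ and isomorphisms $A\oplus C\cong A'$ and $E\oplus C\cong E'$.

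The objects of $\cK(\cV)$ are pairs $(S,E)$ with $S$ a finite set. A morphism $(S,E)\to(S',E')$ is an injection $S\to S'$ together with an isomorphism $E\oplus1^{S'\setminus S}\cong E'$. This is the localization of $\cV$ with respect to the action of the groupoid of finite sets.

By Quillen's theorem, the functors $E\mapsto(0,E)$ and $E\mapsto(\emptyset,E)$ both have the effect on homology of inverting the generator of $\pi_0|\cV|$. Both target categories are symmetric monoidal, with group of components $\bbZ$. Hence $(S,E)\mapsto(1^S,E)$ is a homology equivalence of simple spaces, and
$$|\cK(\cV)|\simeq|\cV^{-1}\cV|\simeq\bbZ\times B\Gamma_\infty^+.$$
We write a functor $P(Z)\to\cK(\cV)$ as a pair $(U,E)$. Thus $U$ is a functor from $P(Z)$ to finite sets and injections. If all these injections are bijections, then $U$ is a finite cover of $Z$.

\begin{lemma}\label{lem:approx}
Let $Z$ be a finite regular CW complex and $\cC$ a small category.
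\begin{enumerate}
\item Every map $Z\to|\cC|$ is homotopic to one induced by a functor $P(Z')\to\cC$, for each sufficiently fine subdivision $Z'$.
\item If two functors $P(Z)\to\cC$ induce homotopic maps, then their refinements to each sufficiently fine subdivision are joined by a zig-zag of natural transformations.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kan's theorem on $\mathrm{Ex}^\infty$~\cite{Kan}, the map in (1) is represented by a functor on $P(K)$ for an iterated barycentric subdivision $K$ of $Z$. Similarly, the homotopy in (2) is represented by a functor on $P(K)$ for a triangulation $K$ subdividing $Z\times[0,1]$, which restricts at the two ends to refinements of the given functors.

Take any regular cell structure on $|K|$ with sufficiently small cells. For each of its vertices $w$, choose a vertex $v(w)$ of $K$ whose open star contains that of $w$. The map $\sigma\mapsto\{v(w):w\in\sigma\}$ to $P(K)$ preserves order, and it sends $\sigma$ to a face of the simplex carrying any interior point of $\sigma$. Composing with this map proves (1). For (2), use a product cell structure on $Z\times[0,1]$. A functor on its face poset is a zig-zag of natural transformations, and the two ends of this zig-zag map naturally to the refinements of the given functors.
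\end{proof}

We now construct $\lambda$. Let $\cV_q$ be the discrete groupoid of Hermitian vector bundles over $\Delta^q$ and unitary isomorphisms. In the general linear case, allow all isomorphisms. As usual we treat pullback as strictly functorial, so that $\cV_\bullet$ is a simplicial symmetric monoidal groupoid. The spectrum of $\cV_q$ is $\bK(\Delta^q)$. Put
$$M(X)=\bigl|[q]\mapsto|\Fun(P(X),\cV_q)|\bigr|,\qquad A(X)=\bigl|[q]\mapsto|\Fun(P(X),\cK(\cV_q))|\bigr|.$$
A functor $P(X)\to\cV_q$ is a $\Delta^q$--family of flat bundles on $X$. If $X$ is connected with fundamental group $G$, the groupoid of such families of rank $n$ is equivalent to the action groupoid of $\Map(\Delta^q,\U(n))$ on $\Map(\Delta^q,\Hom(G,\U(n)))$. Therefore
$$M(X)\simeq\coprod_n\Hom(G,\U(n))_{h\U(n)}$$
as $E_\infty$--spaces, and similarly for $\GL_n(\bbC)$. We write $\K(X)$ for the spectrum of $M(X)$, whether or not $X$ is connected. Taking $X$ to be a point gives $|\bK(\Delta^\bullet)|\simeq\ku$. We will need the following consequence of the main theorem of~\cite{R}; see Section 6.3 there.

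\begin{theorem}[Ramras]\label{thm:R}
Every element of $\K_m(X)$ is represented by a map $S^m\to M(X)$.
\end{theorem}

Since $\Omega^\infty$ commutes with realization of connective spectra, there are maps of $E_\infty$--spaces
$$M(X)\longrightarrow A(X)\longrightarrow\bigl|[q]\mapsto\Map(X,|\cK(\cV_q)|)\bigr|\simeq\Omega^\infty\bL(X).$$
Their composite defines $\lambda\co\K(X)\to\bL(X)$. It commutes with pullbacks and transfers. Since $X$ is finite, forgetting the connective covers gives a map $\bL(X)\to F(X_+,\ku)$. Its composite with $\lambda$ sends a family of flat bundles to the underlying bundle, so it induces $\alpha_m$ for $m\geqs0$.

\begin{lemma}\label{lem:colim}
Let $B^{(k)}$ be the $k$th cubical subdivision of a cube complex $B$. Then $\colim_kA(B^{(k)})\simeq\Omega^\infty\bL(B)$.
\end{lemma}

\begin{proof}
Let $\cC=\cK(\cV_q)$. Apply Lemma~\ref{lem:approx} to $S^m$ with target $\Fun(P(B^{(k)}),\cC)$, and to product subdivisions of $S^m\times B$ with target $\cC$. This shows that
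$$\colim_k|\Fun(P(B^{(k)}),\cC)|\longrightarrow\colim_k\Map(|P(B^{(k)})|,|\cC|)\simeq\Map(B,|\cC|)$$
is bijective on unbased homotopy classes of maps from spheres. The target is simple, so the map is a weak equivalence. Now realize with respect to $q$.
\end{proof}

\section{Sparse maps}\label{sec:sparse}

Let $X$ be a connected hyperbolic cube complex with fundamental group $G$. Give $\wt X$ its CAT(0) metric, and fix $\delta>0$ such that geodesic triangles are $\delta$--slim. We use the same $\delta$ for all finite covers of $X$. Two distinct hyperplanes \emph{cross} if they intersect.

We recall two standard facts about convex subcomplexes of a CAT(0) cube complex. Finitely many that meet pairwise have a common vertex (the Helly property). A shortest edge path between two of them crosses only hyperplanes that separate them. Note that closed half-spaces are convex subcomplexes of the cubical subdivision.

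A cube complex is \emph{special} if its hyperplanes are embedded and two-sided, and have no direct self-osculations or inter-osculations~\cite{HW}. The group theory that we need is contained in the following statement.

\begin{theorem}[Agol~\cite{Agol}, Haglund--Wise~\cite{HW}, Minasyan~\cite{Min}]\label{thm:sep}
The complex $X$ has a special finite cover. Every quasiconvex subgroup of $G$, and every double coset $HgK$ of quasiconvex subgroups, is closed in the profinite topology.
\end{theorem}

A subgroup acting cocompactly on a quasiconvex subset of $\wt X$ is quasiconvex. In particular this applies to the stabilizer $G_h$ of a hyperplane $h$.

\begin{definition}
A map $f\co X\to B$ of cube complexes is \emph{cubical} if on each cube it is a coordinate projection followed by an isometry onto a cube of $B$. A hyperplane of $\wt X$ is \emph{active} for $f$ if its dual edges are not collapsed. We call $f$ \emph{sparse} if any two distinct active hyperplanes either cross or are more than $5\delta$ apart. For disconnected $X$ we impose this on each component.
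\end{definition}

The next lemma is a version of the local-to-global principle in hyperbolic spaces.

\begin{lemma}\label{lem:chain}
Let $R\geqs5\delta$, and let $\Lambda$ be a connected graph with a nonempty closed convex set $\Omega_v\subset\wt X$ attached to each vertex. Suppose that the sets of adjacent vertices intersect, and that the sets of vertices at distance two are more than $R$ apart. Then the sets of any two distinct non-adjacent vertices are more than $R-4\delta$ apart, and $\bigcup_v\Omega_v$ is $2\delta$--quasiconvex.
\end{lemma}

\begin{proof}
Let $\Omega_0,\ldots,\Omega_m$ be the sets along a geodesic in $\Lambda$, and let $x\in\Omega_0$ and $y\in\Omega_m$. We claim that for $1\leqs i\leqs m$ the segment $[x,y]$ contains a point $z_i$ within $2\delta$ of both $\Omega_{i-1}$ and $\Omega_i$, and within $\delta$ of $\Omega_m$ if $i=m$.

We argue by induction on $m$. Choose $p\in\Omega_{i-1}\cap\Omega_i$. By slimness, some $z_i\in[x,y]$ is within $\delta$ of points $z'\in[p,x]$ and $z''\in[p,y]$. If $i\geqs2$, induction gives $w'\in[p,x]$ within $\delta$ of $\Omega_{i-1}$ and within $2\delta$ of $\Omega_{i-2}$. If $i=1$, put $w'=x$. Define $w''\in[p,y]$ symmetrically. By convexity of the metric, $[p,w']$ lies within $\delta$ of $\Omega_{i-1}$ and $[p,w'']$ lies within $\delta$ of $\Omega_i$.

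Traverse $[p,z']$ and $[p,z'']$ at proportional speeds. The two moving points stay within $2\delta$ of one another. Suppose that one of them passes $w'$ or $w''$, and by symmetry that $w'$ is passed first. Then $i\geqs2$, and at that moment we find $d(\Omega_{i-2},\Omega_i)\leqs2\delta+2\delta+\delta$, which is impossible. So $z'\in[p,w']$ and $z''\in[p,w'']$. This proves the claim, since $z''\in\Omega_m$ when $i=m$.

For $m\geqs2$ we obtain $d(x,y)\geqs d(z_1,z_2)\geqs d(\Omega_0,\Omega_2)-4\delta$. Put $z_0=x$ and $z_{m+1}=y$. The segments $[z_i,z_{i+1}]$ cover $[x,y]$, and the $i$th lies within $2\delta$ of $\Omega_i$.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $f\co X\to B$ be sparse, and let $U$ be a functor from $P(B)$ to finite sets and injections. Then $f^*U$ admits a natural injection into a finite cover of $X$.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. For a cube $\sigma$ of $\wt X$, let $\Omega_\sigma$ be the intersection of all closed half-spaces that are bounded by active hyperplanes and contain the barycenter of $\sigma$. This is a convex subcomplex of the cubical subdivision. We write $\tau\in\Omega_\sigma$ if it contains the barycenter of the cube $\tau$.

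If $\Omega_\sigma$ and $\Omega_\tau$ are disjoint, they are more than $5\delta$ apart. Indeed, choose a finite convex subcomplex containing $\sigma$ and $\tau$. It meets each of the defining half-spaces and lies in all but finitely many. By the Helly property, two of the half-spaces must be disjoint. Their boundaries are disjoint active hyperplanes, so sparseness applies.

Suppose that $\tau\in\Omega_\sigma$. No active hyperplane separates $\sigma$ from $\tau$, so a lift $\wt f\co\wt X\to\wt B$ collapses a shortest edge path between them. Moreover, every active hyperplane through $\sigma$ passes through $\tau$. Hence $\wt f\sigma$ is a face of $\wt f\tau$. An element $u\in U(f\sigma)$ therefore determines elements $u_\tau\in U(f\tau)$ for all $\tau\in\Omega_\sigma$, compatible with the structure maps of $U$. Call this family the \emph{sheet} of $(\sigma,u)$. The structure maps are injective and $\Omega_\sigma\cap\Omega_{\sigma'}$ is connected, so two sheets that agree at one cube agree wherever both are defined.

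Let $\Lambda$ be the graph on the pairs $(\sigma,u)$ in which two pairs are adjacent if their sheets agree at some cube. Consider two vertices at distance two. If their sets $\Omega$ intersected, the Helly property would give a cube at which both sheets agree with that of a common neighbor, and the vertices would be adjacent. So the sets are disjoint, and Lemma~\ref{lem:chain} applies with $R=5\delta$ to each component $\Lambda_0$ of $\Lambda$.

It follows that $(\sigma,u)\mapsto\sigma$ is injective on $\Lambda_0$. It also follows that the cubes in its image form a quasiconvex set, since $(\tau,u_\tau)$ lies in $\Lambda_0$ whenever $(\sigma,u)$ does. The group $G$ has finitely many orbits of vertices in $\Lambda$, so the stabilizer $H$ of $\Lambda_0$ has finitely many in $\Lambda_0$. Thus $H$ is quasiconvex, and the finite set $\Lambda_0/H$ injects into the set of cubes of $\wt X/H$. By Theorem~\ref{thm:sep}, it injects into the set of cubes of $\wt X/H'$ for some $H'\supset H$ of finite index. This injection respects the face relations. The disjoint union of the covers $\wt X/H'$, over the finitely many $G$--orbits of components, is the required cover.
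\end{proof}

The cover in Proposition~\ref{prop:embed} cannot be chosen continuously in families. This difficulty disappears after linearizing.

\begin{proposition}\label{prop:sparse}
Let $f\co X\to B$ be sparse.
\begin{enumerate}
\item If $y\in\pi_m\bL(B)$ is represented by a map $S^m\to A(B)$, then $f^*y$ lies in the image of $\lambda$.
\item If $x\in\K_m(B)$ is represented by a map $S^m\to M(B)$ that is nullhomotopic in $A(B)$, then $f^*x=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the finite covers of $X$ so that each occurs infinitely often. Let $V_k$ be the flat unitary bundle on $X$ that is the sum of the permutation bundles of the first $k$ covers. For $U$ as in Proposition~\ref{prop:embed}, let $\Emb_k(U)$ be the space of natural transformations $s\co f^*U\to V_k$ that carry each $U(f\sigma)$ injectively to an orthonormal set.

By Proposition~\ref{prop:embed}, for some $l>k$ there is an element $s_0\in\Emb_l(U)$ with values orthogonal to $V_k$. The homotopy $s\cos t+s_0\sin t$ shows that $\Emb_k(U)\to\Emb_l(U)$ is nullhomotopic. Hence $\colim_k\mathrm{Sing}\,\Emb_k(U)$ is contractible.

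Let $\cE_{k,q}$ be the category of triples $(U,E,s)$, where $(U,E)$ is a functor $P(B)\to\cK(\cV_q)$ and $s\co\Delta^q\to\Emb_k(U)$ is continuous. Its morphisms are the natural transformations compatible with $s$. Put $A_k=\bigl|[q]\mapsto|\cE_{k,q}|\bigr|$. We claim that forgetting $s$ gives a weak equivalence
\begin{equation}\label{eq:Ak}
\colim_kA_k\longrightarrow A(B).
\end{equation}
Fix the nerve degree $p$ and let $q$ vary. The $p$--simplices of both sides split according to the underlying chain $U_0\to\cdots\to U_p$. All the embeddings in a chain are determined by the last, so on each part the map is the projection away from a factor $\colim_k\mathrm{Sing}\,\Emb_k(U_p)$. The claim follows from the realization lemma for bisimplicial sets.

Given $(U,E,s)$ and a cube $\sigma$ of $X$, define a bundle over $\Delta^q$ by
$$W(\sigma)=E(f\sigma)\oplus s\bigl(U(f\sigma)\bigr)^\perp,$$
where the complement is taken in $V_k(\sigma)$. Along a face inclusion or a morphism of $\cE_{k,q}$, the first summand gains exactly the trivial bundle that the second loses. Thus $W$ is a functor $\cE_{k,q}\to\Fun(P(X),\cV_q)$, and it induces a map $W\co A_k\to M(X)$.

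Adding $s(U)^\perp$ to both entries gives a natural transformation
$$(1^{f^*U},f^*E)\longrightarrow(V_k,W)=(V_k,0)\oplus(0,W)$$
with values in $\cV_q^{-1}\cV_q$, compatibly with the simplicial operators. So $\lambda\circ W$ differs by a constant, up to homotopy, from the composite
$$A_k\longrightarrow A(B)\longrightarrow\Omega^\infty\bL(B)\stackrel{f^*}{\longrightarrow}\Omega^\infty\bL(X).$$
By \eqref{eq:Ak}, the map in (1) lifts up to homotopy to some $A_k$, and (1) follows.

The map $M(B)\to A(B)$ lifts to $A_k$ by taking $U=\emptyset$, and $W$ sends this lift of $E$ to $f^*E\oplus V_k$. Let $\phi$ be the map in (2). By \eqref{eq:Ak}, its lift is nullhomotopic in $A_k$ for large $k$. Then $f^*\phi\oplus V_k$ is nullhomotopic, so $f^*x=0$.
\end{proof}

\section{Construction of sparse maps}\label{sec:construct}

This section is devoted to the following result.

\begin{proposition}\label{prop:stretch}
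Let $f\co X\to B$ be a cubical map from a hyperbolic cube complex to a virtually special cube complex of dimension $d$. There exist finite covers $p\co X^+\to X$ and $z\co Z\to X$, a sparse map $f^+\co X^+\to B$, a virtually special cube complex $B'$ of dimension less than $d$, a cubical map $g\co Z\to B'$ and a continuous map $i\co B'\to B$ such that
\begin{equation}\label{eq:stable}
f^+\circ\tr_p\simeq f+i\circ g\circ\tr_z
\end{equation}
as maps $\Sigma^\infty X_+\to\Sigma^\infty B_+$, and
\begin{equation}\label{eq:def}
p_!(f^+)^*=f^*+z_!\,g^*i^*
\end{equation}
as maps $\K_*(B)\to\K_*(X)$. If $d=0$, then $Z$ and $B'$ are empty.
\end{proposition}

Consider first a single embedded hyperplane $h$ of $X$. One can find a finite cover in which $h$ has a wide collar and over which $f|_h$ extends. Cutting $X$ and several copies of this cover along $h$, and regluing them cyclically, moves everything else far from the middle copy of $h$. In general the hyperplanes of $X$ cross themselves, so we must treat all of them at once.

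We may assume that $X$ and $B$ are connected. Let $B_0\to B$ be a regular special finite cover with group $Q$. Then $f$ lifts to a map $f_0\co\wt X\to B_0$ that is equivariant for a homomorphism $G\to Q$. We refer to the hyperplanes of $B_0$ as \emph{labels}, and we label each edge by its dual hyperplane. We may take $B_0$ to be the subdivision of a special complex, so that it has no self-osculations at all. Then:
\begin{itemize}
\item[$(\ast)$] The edges at a vertex have distinct labels, and any set of them with pairwise crossing labels spans a cube.
\end{itemize}
If $J$ is a set of pairwise crossing labels, let $D_J\subset B_0$ be their intersection, with $D_\emptyset=B_0$. This is a special cube complex of dimension at most $d-|J|$. Its edges carry labels that cross every member of $J$, and it satisfies $(\ast)$.

Let $\cH$ be the set of active hyperplanes of $f$. Each $h\in\cH$ is mapped by $f_0$ into the label $\ell(h)$ of the images of its dual edges. Crossing members of $\cH$ have crossing labels.

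\begin{lemma}\label{lem:swap}
Let $\cB\subset\cH$ be a set of hyperplanes whose labels cross every member of $J$. Given vertices $x_0\in\wt X$ and $v_0\in D_J$, there is a unique cubical map $r\co\wt X\to D_J$ with $r(x_0)=v_0$ and the following property. An edge at a vertex $x$ that is dual to $h\in\cB$ is sent to the edge at $r(x)$ labeled $\ell(h)$, if there is one, and all other edges are collapsed.
\end{lemma}

We call such a map a \emph{$\cB$--map}. There are only finitely many of them.

\begin{proof}
For a label $D$, let $s_D$ be the involution of the vertices of $D_J$ that exchanges the ends of each edge labeled $D$ and fixes the other vertices. Suppose that $D$ and $D'$ cross. By $(\ast)$, a vertex $v$ has an edge labeled $D$ if and only if $s_{D'}v$ does, and $s_D$ commutes with $s_{D'}$. Define $r$ on vertices by following an edge path from $x_0$ and applying $s_{\ell(h)}$ whenever the path crosses some $h\in\cB$. This is consistent around squares, so it is well defined. It extends over the cubes by $(\ast)$.
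\end{proof}

Put $R_k=(5+8(d-k))\delta$ for $0\leqs k\leqs d$.

\begin{definition}\label{def:pattern}
A \emph{pattern of level $k$} consists of a set $J$ of $k$ pairwise crossing labels, a cubical map $r\co\wt X\to D_J$, and a set of hyperplanes in $\cH$ with labels in $J$, called \emph{seams}. A hyperplane is \emph{active} in the pattern if it is active for $r$, and \emph{live} if it is active or a seam. We require that:
\begin{enumerate}
\item each active hyperplane $h$ lies in $\cH$, and its dual edges are sent to edges labeled $\ell(h)$;
\item each seam crosses every other live hyperplane within distance $R_k$ of it.
\end{enumerate}
\end{definition}

The group $G$ acts on patterns through its actions on $\wt X$ and $B_0$. A seam is never active, because no edge of $D_J$ has its label in $J$.

\begin{lemma}\label{lem:pattern}
There are finite $G$--sets $\Pi_0,\ldots,\Pi_d$, with a pattern $(J_\pi,r_\pi,\cS_\pi)$ of level $k$ attached equivariantly to each $\pi\in\Pi_k$, and an equivariant operation $(\pi,h)\mapsto\pi h$, defined when $h$ is live in $\pi$, with the following properties. The set $\Pi_0$ is a point, with pattern $(\emptyset,f_0,\emptyset)$, and:
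\begin{itemize}
\item[(a)] The map $(\pi,h)\mapsto(\pi h,h)$ is an involution. It exchanges the pairs with $\pi\in\Pi_k$ and $h$ active with the pairs with $\pi\in\Pi_{k+1}$ and $h$ a seam. If $h$ is active, then $J_{\pi h}=J_\pi\cup\{\ell(h)\}$.
\item[(b)] The maps $r_\pi$ and $r_{\pi h}$ agree on $h$. A hyperplane crossing $h$ is active, or is a seam, in $\pi$ if and only if it is so in $\pi h$.
\item[(c)] If $h$ and $h'$ are live in $\pi$ and cross, then $\pi hh'=\pi h'h$.
\end{itemize}
\end{lemma}

\begin{proof}
Given (a) and (b), it is enough to have (c) when $h$ and $h'$ are both active, since the other cases concern the same four elements. Suppose that $\Pi_0,\ldots,\Pi_k$ and the operations between them have been constructed, where $k<d$.

Form a graph whose vertices are the pairs $(\pi,a)$ with $\pi\in\Pi_k$ and $a$ active in $\pi$. For each seam $s$ of $\pi$ that crosses $a$, join $(\pi,a)$ to $(\pi sa,s)$. This relation is symmetric. Fix a component $\kappa$. The set $J=J_\pi\cup\{\ell(a)\}$ is the same for all its vertices. Let $\cS$ be the set of hyperplanes $a$ occurring in $\kappa$, and let $Y\subset\wt X$ be their union. Let $\cA$ be the set of hyperplanes that, for some $(\pi,a)\in\kappa$, cross $a$ and are active in $\pi$.

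\smallskip\noindent\emph{Step 1: the geometry of $\kappa$.}
Consider the neighbors of $(\pi,a)$ given by two distinct seams $s$ and $s'$. If $s$ and $s'$ cross, these neighbors are adjacent, because $\pi sas's=\pi s'a$ by (c). Otherwise $s$ and $s'$ are more than $R_k$ apart. So Lemma~\ref{lem:chain} applies, with the set $a$ attached to the vertex $(\pi,a)$. It shows that $Y$ is quasiconvex and that:
\begin{itemize}
\item[(i)] Distinct vertices of $\kappa$ have distinct hyperplanes. These cross if the vertices are adjacent, and otherwise are more than $R_k-4\delta$ apart.
\end{itemize}
We also claim:
\begin{itemize}
\item[(ii)] If $b\in\cA$ is within $R_{k+1}$ of $a$, where $(\pi,a)\in\kappa$, then $b$ crosses $a$ and is active in $\pi$.
\end{itemize}
Choose a vertex witnessing that $b\in\cA$. Let $\kappa_b$ be its component in the subgraph spanned by the vertices whose hyperplanes cross $b$. By (b), the hyperplane $b$ is active at every vertex of $\kappa_b$. Add to $\kappa$ a new vertex carrying the set $b$, joined to all vertices of $\kappa_b$. If a vertex is at distance two from the new one, then its hyperplane is a seam at some vertex of $\kappa_b$ and does not cross $b$. It is therefore more than $R_k$ from $b$. Together with (i), this lets us apply Lemma~\ref{lem:chain} with $R=R_k-4\delta$. Every vertex of $\kappa$ outside $\kappa_b$ then has its hyperplane more than $R_k-8\delta=R_{k+1}$ from $b$, which proves (ii).

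\smallskip\noindent\emph{Step 2: a subgroup of finite index.}
Let $K$ be the stabilizer of $\kappa$. There are finitely many $K$--orbits of vertices in $\kappa$, and the stabilizer of $(\pi,a)$ has finite index in $G_a$. So $K$ acts cocompactly on $Y$ and is quasiconvex. In particular, the hyperplanes within $R_{k+1}$ of $Y$ form finitely many $K$--orbits. We claim that some subgroup $H\supset K$ of finite index in $G$ preserves $J$ and satisfies:
\begin{itemize}
\item[(iii)] If $\gamma\in H$ and $b\in\cS\cup\cA$, and $\gamma b$ is within $R_{k+1}$ of $Y$, then $\gamma b\in Kb$. If moreover $b\in\cS$, then $\gamma\in K$.
\end{itemize}
It suffices to treat one $b$ from each $K$--orbit. The elements $\gamma\in G$ that move $b$ to within $R_{k+1}$ of $Y$ form finitely many double cosets $K\gamma G_b$. When $b\in\cS$, we split these further into finitely many double cosets $K\gamma(K\cap G_b)$. By Theorem~\ref{thm:sep}, some normal subgroup $N\subset\ker(G\to Q)$ of finite index misses all of these double cosets that do not contain the identity. Then $H=KN$ misses them too, and has the required properties.

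\smallskip\noindent\emph{Step 3: the new pattern.}
Put $\cB=H\cA$. The labels of its members cross every member of $J$. By (ii) and (iii), for each $(\pi,a)\in\kappa$ the members of $\cB$ that cross $a$ are exactly the active hyperplanes of $\pi$ that cross $a$. Hence a $\cB$--map that agrees with $r_\pi|_a\co a\to D_J$ at one vertex of $a$ agrees with it on all of $a$. If $(\pi,a)$ is adjacent to $(\pi',s)$, then $r_\pi$ and $r_{\pi'}$ agree on $a\cap s$ by (b), and the edges dual to $a$ are collapsed by $r_{\pi'}$ and by every $\cB$--map. Since $\kappa$ is connected, there is a unique $\cB$--map $r$ with $r|_a=r_\pi|_a$ for all $(\pi,a)\in\kappa$.

The group $H$ permutes the finite set of $\cB$--maps, and $K$ fixes $r$. So the stabilizer $H'$ of $r$ in $H$ has finite index and contains $K$. Attach the data $(J,r,H'\cS)$ to the base point of $G/H'$. By (iii), a live hyperplane within $R_{k+1}$ of $a\in\cS$ belongs to $\cS\cup\cA$. By (i) and (ii) it equals or crosses $a$. Thus the data form a pattern of level $k+1$.

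Let $\Pi_{k+1}$ be the disjoint union of the sets $G/H'$, over one $\kappa$ from each $G$--orbit of components. For $(\pi,a)\in\gamma\kappa$, put $\pi a=\gamma H'$. The pairs sent to the base point are the vertices of the components $\gamma\kappa$ with $\gamma\in H'/K$. By (i) and (iii), they correspond bijectively to the seams $H'\cS$. This defines the inverse operation and gives (a).

We have $r=r_\pi$ on $a$, so these maps have the same active hyperplanes crossing $a$. By (i) and (iii), the new seams that cross $a$ are the hyperplanes of the neighbors of $(\pi,a)$, and these are the seams of $\pi$ that cross $a$. This gives (b). Property (c) holds because adjacent vertices have the same image in $\Pi_{k+1}$.

A pattern of level $d$ has no active hyperplanes, so the construction ends there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stretch}]
A \emph{state} is a pair $\omega=(\pi,\epsilon)$, where $\pi\in\coprod_k\Pi_k$ and $\epsilon$ is a function from the set of labels to $\bbZ/5$ with support exactly $J_\pi$. The states form a finite $G$--set. Let $X^-$ be the corresponding cover of $X$, and define $\rho^-\co X^-\to B$ by $\rho^-(x,\omega)=r_\pi(x)$. The single state of level $0$ contributes a copy of $X$, on which $\rho^-=f$. The remaining states give a cover $Z$, on which $\rho^-$ factors through a cubical map $g$ to
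$$B'=\Bigl(\coprod_{J\neq\emptyset}D_J\Bigr)\Big/Q.$$
Let $i\co B'\to B$ be the evident map.

\smallskip\noindent\emph{Regluing.}
Fix invariant coorientations of the hyperplanes of $\wt X$ and $B_0$. Suppose that $h$ is live in $\pi$, and let $\pi_0$ be the one of $\pi$ and $\pi h$ in which it is active. Put $o=1$ if $r_{\pi_0}$ preserves the coorientation across $h$, and $o=-1$ otherwise. Varying $\epsilon(\ell(h))$ gives a set of five states, with underlying element $\pi_0$ when the value is $0$ and $\pi_0h$ otherwise. Number these states by $o\cdot\epsilon(\ell(h))\in\bbZ/5$, and let the alternating group $A_5$ permute them accordingly. Let $A_5$ fix the states in which $h$ is not live.

We have now attached to each hyperplane $h$ of $\wt X$ an action of $A_5$ on the states, equivariantly in $h$. By (b), the maps $r_\pi|_h$ are the same for all states in an orbit. If $h$ and $h'$ cross, their actions commute. Indeed, by (b) the action for $h'$ changes neither the liveness nor the sign of $h$. If both are live, (c) identifies a joint orbit with $(\bbZ/5)^2$, with one action on each factor.

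Let $c\in A_5$ be the cycle $j\mapsto j+1$. Cut $X^-$ along all hyperplanes, and reglue it so that crossing $h$ in the positive direction applies $c$ to the state. Since the actions of crossing hyperplanes commute, the result is a finite cover $X^+$ of $X$. The map $\rho^-$ takes equal values at the points being glued, so it induces a continuous map $\rho^+\co X^+\to B$.

\smallskip\noindent\emph{The map $f^+$.}
At a vertex $(x,(\pi,\epsilon))$, the point $r_\pi(x)$ is the center of a cube of $B_0$ whose hyperplanes are the members of $J_\pi$. Let $f^+$ send the vertex to the corner of this cube that lies on the negative side of $D\in J_\pi$ if $\epsilon(D)=1$, and on the positive side otherwise.

An edge of $X^+$ dual to a hyperplane that is not live has both ends sent to the same vertex. Consider an edge dual to a live hyperplane with label $D$, traversed so that $\epsilon(D)$ increases by one. Only the $D$--coordinate of $f^+$ can change along it. For the step $0\to1$, both ends lie on the negative side of $D$. For the steps $2\to3$, $3\to4$ and $4\to0$, both lie on the positive side. The step $1\to2$ is sent to an edge dual to $D$.

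By (b), the map $\rho^+$ sends each cube of $X^+$ into a single cube of $B_0$, and different live hyperplanes through it affect different coordinates. Hence $f^+$ extends to a cubical map, which is homotopic to $\rho^+$ by a linear homotopy in each cube.

To see that $f^+$ is sparse, identify the universal cover of a component of $X^+$ with $\wt X$. Each vertex of $\wt X$ then carries a state. A hyperplane that is active for $f^+$ is a seam in the state of every vertex of its carrier. Suppose that $h$ and $h'$ are two such hyperplanes, disjoint and within $5\delta$ of one another. Take a shortest edge path between their carriers, from $x$ to $x'$. Every hyperplane crossed by this path separates $h$ from $h'$. These hyperplanes, and $h'$ itself, are therefore disjoint from $h$ and within $5\delta$ of it. By Definition~\ref{def:pattern}(2), none of them is live in the state at $x$. So the state is constant along the path and $h'$ is not live at $x'$, which is a contradiction.

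It remains to show that $(X^-,\rho^-)$ and $(X^+,\rho^+)$ induce the same stable map, and the same map on deformation $K$--theory.

\smallskip\noindent\emph{Proof of \eqref{eq:stable}.}
Let $W$ be the interval $[0,1]$ with a copy of $BA_5$ attached at $1/2$. Replacing each cube $[0,1]^k$ of $X$ by $W^k$ gives a space $X(W)$ with a projection $\mathrm{pr}$ to $X$. The commuting actions of $A_5$ define a finite cover of $X(W)$ that extends $X^-$. The formula $r_\pi\circ\mathrm{pr}$ defines a map from this cover to $B$, since $r_\pi|_h$ is constant on the orbits for $h$. We obtain a stable map $\theta\co\Sigma^\infty X(W)_+\to\Sigma^\infty B_+$.

A path in $W$ from $0$ to $1$ induces a map $X\to X(W)$. Let $j^-$ come from the straight path, and let $j^+$ come from the path that also runs around the loop $c$. Pulling back along $j^\pm$ gives the cover $X^\pm$, together with a map homotopic to $\rho^\pm$. So the two sides of \eqref{eq:stable} are $\theta\circ j^+$ and $\theta\circ j^-$.

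Since $A_5$ is perfect, there is a homology equivalence from $W$ to a simply connected space $W^+$. By induction over the cubes, $X(W)\to X(W^+)$ is a homology equivalence, and hence a stable equivalence. The two paths are homotopic in $W^+$ relative to their endpoints. Thus $j^+$ and $j^-$ are stably homotopic.

\smallskip\noindent\emph{Proof of \eqref{eq:def}.}
Let $E$ be a $\Delta^q$--family of flat bundles on $B$, and let $E^\pm$ be the transfer to $X$ of $(\rho^\pm)^*E$. The fiber of $E^-$ at $x\in\wt X$ is $\bigoplus_{(\pi,\epsilon)}E_{r_\pi(x)}$. Along a hyperplane $h$, the five summands in each nontrivial orbit are the same flat bundle. A matrix in $\mathrm{SO}(5)$ therefore defines a flat automorphism of $E^-|_h$, equal to the identity on the other summands. These automorphisms are equivariant, and they commute where two hyperplanes cross.

Choose a path $c_t$ in $\mathrm{SO}(5)$ from the identity to the permutation matrix $c$. Cut $E^-$ along all hyperplanes and reglue it by $c_t$. This gives a $(\Delta^q\times[0,1])$--family of flat bundles on $X$, unitary if $E$ is, which runs from $E^-$ to $E^+$. The construction is natural in $E$ and in $[q]$. It therefore gives a homotopy between the two maps $M(B)\to M(X)$.
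\end{proof}

\section{Proofs of Theorems~\ref{thm:plus} and~\ref{thm:main}}

In both proofs, $f\co X\to B$ ranges over all cubical maps from hyperbolic cube complexes to virtually special cube complexes. We use induction on $\dim B$, starting with $B$ empty. By Theorem~\ref{thm:sep}, we may take $f$ to be the identity at the end. Subdividing $X$ and $B$ simultaneously keeps $f$ cubical.

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Let $\cV$ be the given groupoid. Call a class in $[X,|\cK(\cV)|]$ \emph{flat} if it has the form $[E]-[1^{X'}]$, for a functor $E\co P(X)\to\cV$ and a finite cover $X'$ of $X$. Flat classes are closed under sums and transfers. We claim that $f^*y$ is flat for every $y\in[B,|\cK(\cV)|]$.

By Lemma~\ref{lem:approx}, after subdividing we may represent $y$ by a functor $(U,E)$ on $P(B)$. Now apply Proposition~\ref{prop:stretch}. By Proposition~\ref{prop:embed}, the functor $(f^+)^*U$ injects into a finite cover $X'$ of $X^+$. The formula
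$$E'(\sigma)=E(f^+\sigma)\oplus1^{X'(\sigma)\setminus U(f^+\sigma)}$$
defines a functor $P(X^+)\to\cV$, and there is a natural transformation from $(f^+)^*(U,E)$ to $(X',E')$. So $(f^+)^*y=[E']-[1^{X'}]$ is flat. By \eqref{eq:stable},
$$f^*y=p_!(f^+)^*y+z_!\,g^*(-i^*y),$$
and the last term is flat by induction. This proves the claim.

Thus every class on a connected $X$ has the form $[E]-[1^{X'}]$. The class $[1^{X'}]-\deg X'$ comes from the reduced stable cohomotopy of $X$ in degree zero, which is a finite group. So for some $k\geqs1$, the classes $-[1^{X'}]$ and $(k-1)[1^{X'}]$ differ by a constant. Every class therefore differs by a constant from the class of a map $X\to B\Gamma_n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $f^*$ kills the kernel of $\lambda\co\K_m(B)\to\pi_m\bL(B)$, and that it carries $\pi_m\bL(B)$ into the image of $\lambda\co\K_m(X)\to\pi_m\bL(X)$.

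Suppose that $\lambda x=0$. By Theorem~\ref{thm:R}, the class $x$ is represented by a map $S^m\to M(B)$, which is nullhomotopic in $\Omega^\infty\bL(B)$. By Lemma~\ref{lem:colim}, after subdividing we may assume that it is nullhomotopic in $A(B)$. Apply Proposition~\ref{prop:stretch} to the subdivided complexes. Then $(f^+)^*x=0$ by Proposition~\ref{prop:sparse}(2), and $g^*i^*x=0$ by induction. Equation \eqref{eq:def} gives $f^*x=0$.

Now let $y\in\pi_m\bL(B)$. By Lemma~\ref{lem:colim}, after subdividing we may represent $y$ by a map $S^m\to A(B)$. Apply Proposition~\ref{prop:stretch} again. Since $\bL(X)$ is an additive functor of the spectrum $\Sigma^\infty X_+$, equation \eqref{eq:stable} gives
$$f^*y=p_!(f^+)^*y-z_!\,g^*i^*y.$$
The class $(f^+)^*y$ lies in the image of $\lambda$ by Proposition~\ref{prop:sparse}(1), and $g^*i^*y$ does so by induction. As $\lambda$ commutes with transfers, $f^*y$ lies in its image.
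\end{proof}

\section{Examples}

Let $X$ and $G$ be as in Theorem~\ref{thm:main}. That theorem gives a cofiber sequence
\begin{equation}\label{eq:cofiber}
\K(G)\stackrel{\alpha}{\longrightarrow}F(X_+,\ku)\longrightarrow\bC,\qquad\bC=\bigl|[q]\mapsto\tau_{<0}F(X_+,\bK(\Delta^q))\bigr|.
\end{equation}
Let $C^j$ be the simplicial abelian group $[q]\mapsto\pi_{-j}F(X_+,\bK(\Delta^q))$. The Postnikov towers give $\bC$ a finite filtration with layers $\Sigma^{-j}|C^j|$, for $j\geqs1$.

\subsection{Finite coefficients}
We use the theorem of Fischer~\cite{Fischer} and Prasolov~\cite{Prasolov}. It states that for a compact Hausdorff space $T$, the map from the algebraic to the topological $K$--theory of the ring $C(T;\bbC)$ is an isomorphism with finite coefficients in positive degrees.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The map $\bK(\Delta^0)\to\bK(\Delta^q)$ is split, and it is an isomorphism on $\pi_0$. By the theorem just quoted, its cofiber has uniquely divisible homotopy groups. This property is preserved by $F(X_+,-)$, by truncation and by realization. Hence
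$$\bC/n\simeq\bigl(\tau_{<0}F(X_+,\bK(\Delta^0))\bigr)/n,$$
and this spectrum has no homotopy in positive degrees. The result follows from \eqref{eq:cofiber}.
\end{proof}

\subsection{Groups of dimension two}
We have $\pi_0\bK(\Delta^q)=\bbZ$. The group $\pi_1\bK(\Delta^q)$ is the abelianization of $\Gamma_\infty$, and the determinant identifies it with
$$T_q=\Map(\Delta^q,\U(1)),\quad\text{respectively}\quad T_q=\Map(\Delta^q,\bbC^\times).$$
To see this, let $S$ be $\mathrm{SU}(n)$ or $\mathrm{SL}_n(\bbC)$. For suitable $a_1,\ldots,a_l\in S$, the map $(x_j)\mapsto\prod_j[a_j,x_j]$ is a submersion at the identity, so it has a local section. Thus a neighborhood of the identity in the connected group $\Map(\Delta^q,S)$ consists of products of commutators, and this group is perfect. Note that $T_q$ is divisible and that $|T_\bullet|$ is a $K(\bbZ,1)$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
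Let $b$ be the second Betti number of $G$. The Atiyah--Hirzebruch spectral sequence shows that $C^j=0$ for $j>2$ and that $C^2=H^2(X;\bbZ)$ is constant. It also gives an exact sequence
$$0\longrightarrow T_\bullet^{\,b}\longrightarrow C^1\longrightarrow H^1(X;\bbZ)\longrightarrow0.$$
Hence $\pi_m\bC=0$ for $m\geqs1$ and $\pi_0\bC\cong\bbZ^b$. By \eqref{eq:cofiber}, the map $\alpha_m$ is bijective for $m\geqs1$, and $\alpha_0$ is injective with torsion-free cokernel. Rank and first Chern class identify $K^0(X)$ with $\bbZ\oplus H^2(X;\bbZ)$. Since flat bundles have torsion Chern classes, the image of $\alpha_0$ is $\bbZ\oplus\mathrm{Tors}\,H^2(X;\bbZ)$.
\end{proof}

In higher dimensions, $C^j\otimes\bbQ$ is a finite sum of simplicial groups of the form $\pi_l\bK(\Delta^\bullet)\otimes\bbQ$. In the general linear case $\pi_m\bC$ is a rational vector space for $m\geqs1$, by the proof of Corollary~\ref{cor:finite}. So in that case a positive answer to the following question would make $\alpha_m$ an isomorphism for large $m$, for all the groups in Theorem~\ref{thm:main}.

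\begin{question}\label{q}
Fix $l\geqs2$. Does the simplicial vector space $\pi_l\bK(\Delta^\bullet)\otimes\bbQ$ have only finitely many nonzero homotopy groups?
\end{question}

\section{Applications to families of characters}

In this section we consider unitary representations. Tensor product makes $\bK(\Delta^\bullet)$ a simplicial ring spectrum. The spectra of the groupoids $\Fun(P(X),\cV_\bullet)$, the spectra $F(X_+,\bK(\Delta^\bullet))$, and the truncations of the latter are compatibly modules over it~\cite{GGN}. Hence \eqref{eq:cofiber} is a sequence of $\ku$--modules, and its maps commute with the Bott map $\beta$.

By T.~Lawson's theorem~\cite{L-Bott}, the cofiber of $\beta$ on $\K(G)$ is the spectrum $\Rdef(G)$ obtained by group completing $\coprod_n\Hom(G,\U(n))/\U(n)$. Ramras deduced that every $S^m$--family of characters is stably geometric if and only if $\beta\co\K_{m-3}(G)\to\K_{m-1}(G)$ is injective~\cite[Lemma 7.2]{R}. Corollary~\ref{cor:two} and Bott periodicity now give the following.

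\begin{corollary}
Let $G$ be as in Corollary~\ref{cor:two}. Then every spherical family of unitary characters of $G$ is stably geometric. Moreover,
$$\Rdef_1(G)\cong H^1(G;\bbZ),\qquad\Rdef_2(G)\cong H^2(G;\bbZ)/\mathrm{Tors},$$
and $\Rdef_m(G)=0$ for $m>2$.
\end{corollary}

In particular, $\Rdef_*(G)$ vanishes above the top degree of $H^*(G;\bbQ)$, so \cite[Question 7.8]{R} has a positive answer for these groups. In dimension three, the Bott map is no longer injective.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let $N$ be the manifold and $G$ its fundamental group. By~\cite{BW}, $N$ is homotopy equivalent to a hyperbolic cube complex. We must find a nonzero element of $\K_0(G)$ that is killed by $\beta$.

First we show that $\beta$ kills the kernel of $\alpha_0$. This kernel is a quotient of $\pi_1\bC$. The group $C^3=H^3(N;\bbZ)$ is constant. The group $C^2$ is an extension of the constant group $H^2(N;\bbZ)$ by the quotient of $T_\bullet$ by a constant subgroup. So the layers $\Sigma^{-2}|C^2|$ and $\Sigma^{-3}|C^3|$ have homotopy only in negative degrees, and $\pi_1\bC$ comes from $\Sigma^{-1}|C^1|$. The ring $\bK(\Delta^\bullet)$ acts on this layer through $\pi_0\bK(\Delta^\bullet)=\bbZ$. Thus $\ku$ acts on it through $H\bbZ$, and $\beta$ acts by zero.

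It remains to show that $\alpha_0$ is not injective. Let $\U^\delta$ be the infinite unitary group with the discrete topology. We use the Cheeger--Simons class
$$\hat c_2\in H^3(B\U^\delta;\bbR/\bbZ)=H^3((B\U^\delta)^+;\bbR/\bbZ).$$
Its Bockstein is $\pm c_2$, and it is constant along paths of representations. It satisfies $\hat c_2(\rho\oplus\rho')=\hat c_2(\rho)+\hat c_2(\rho')$ when $\det\rho$ is trivial~\cite{CS}.

Let $\Sigma=S^3/I$ be the Poincar\'e sphere, where $I\subset\mathrm{SU}(2)$ is the binary icosahedral group. The class $c_2$ of this inclusion generates $H^4(I;\bbZ)=\bbZ/120$, so $\hat c_2$ is nonzero on $\Sigma$. Applying the plus construction gives a map $S^3\simeq\Sigma^+\to(B\U^\delta)^+$ on which $\hat c_2$ is nonzero. Compose it with a map $N\to S^3$ of degree one.

By Theorem~\ref{thm:plus}, the composite comes from a representation $\rho\co G\to\U(n)$. Its determinant is trivial, and its underlying bundle is stably trivial because $\pi_3B\U=0$. Thus $[\rho]-n$ lies in the kernel of $\alpha_0$. Since $\hat c_2(\rho)\neq0$, there is no $\rho'$ for which $\rho\oplus\rho'$ can be deformed to $I_n\oplus\rho'$. Hence $[\rho]-n$ is nonzero in $\K_0(G)$.
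\end{proof}

\begin{remark}
The same class shows that Theorem~\ref{thm:plus} requires hyperbolicity. The spaces $\Hom(\bbZ^3,\U(n))$ are path connected, so $\hat c_2$ vanishes on every flat unitary bundle over the $3$--torus. The composite $(S^1)^3\to S^3\to(B\U^\delta)^+$ therefore does not lift to $B\U^\delta$, although the torus is a special cube complex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol. The virtual Haken conjecture. With an appendix by I.~Agol, D.~Groves and J.~Manning. \emph{Doc. Math.}, 18:1045--1087, 2013.

\bibitem{BR} T.~Baird and D.~A. Ramras. Smoothing maps into algebraic sets and spaces of flat connections. \emph{Geom. Dedicata}, 174:359--374, 2015.

\bibitem{BHW} N.~Bergeron, F.~Haglund and D.~T. Wise. Hyperplane sections in arithmetic hyperbolic manifolds. \emph{J. Lond. Math. Soc. (2)}, 83:431--448, 2011.

\bibitem{BW} N.~Bergeron and D.~T. Wise. A boundary criterion for cubulation. \emph{Amer. J. Math.}, 134:843--859, 2012.

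\bibitem{Bunke} U.~Bunke. Group completion of representation spaces and $E$-theory. arXiv:2611.41291, 2026.

\bibitem{CD} R.~M. Charney and M.~W. Davis. Strict hyperbolization. \emph{Topology}, 34:329--350, 1995.

\bibitem{CS} J.~Cheeger and J.~Simons. Differential characters and geometric invariants. In \emph{Geometry and topology}, Lecture Notes in Math. 1167, pages 50--80. Springer, 1985.

\bibitem{Fischer} T.~Fischer. $K$-theory of function rings. \emph{J. Pure Appl. Algebra}, 69:33--50, 1990.

\bibitem{FW} E.~M. Friedlander and M.~E. Walker. Rational isomorphisms between $K$-theories and cohomology theories. \emph{Invent. Math.}, 154:1--61, 2003.

\bibitem{Gaifullin} A.~A. Gaifullin. Universal realisators for homology classes. \emph{Geom. Topol.}, 17:1745--1772, 2013.

\bibitem{GGN} D.~Gepner, M.~Groth and T.~Nikolaus. Universality of multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.}, 15:3107--3153, 2015.

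\bibitem{Grayson} D.~Grayson. Higher algebraic $K$-theory II (after Daniel Quillen). In \emph{Algebraic $K$-theory}, Lecture Notes in Math. 551, pages 217--240. Springer, 1976.

\bibitem{HaW} M.~F. Hagen and D.~T. Wise. Cubulating hyperbolic free-by-cyclic groups: the general case. \emph{Geom. Funct. Anal.}, 25:134--179, 2015.

\bibitem{HW} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem{HV} J.-C. Hausmann and P.~Vogel. The plus construction and lifting maps from high dimensional manifolds. In \emph{Proc. Sympos. Pure Math.} 32, Part 1, pages 67--76. Amer. Math. Soc., 1978.

\bibitem{JM} D.~Johnson and J.~J. Millson. Deformation spaces associated to compact hyperbolic manifolds. In \emph{Discrete groups in geometry and analysis}, pages 48--106. Birkh\"auser, 1987.

\bibitem{KP} D.~S. Kahn and S.~B. Priddy. Applications of the transfer to stable homotopy theory. \emph{Bull. Amer. Math. Soc.}, 78:981--987, 1972.

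\bibitem{Kan} D.~M. Kan. On c.s.s. complexes. \emph{Amer. J. Math.}, 79:449--476, 1957.

\bibitem{L-prod} T.~Lawson. The product formula in unitary deformation $K$-theory. \emph{$K$-Theory}, 37:395--422, 2006.

\bibitem{L-Bott} T.~Lawson. The Bott cofiber sequence in deformation $K$-theory and simultaneous similarity in $\U(n)$. \emph{Math. Proc. Cambridge Philos. Soc.}, 146:379--393, 2009.

\bibitem{LS} Y.~Liu and H.~Sun. Virtual 1-domination of 3-manifolds. \emph{Compos. Math.}, 154:621--639, 2018.

\bibitem{Min} A.~Minasyan. Separable subsets of GFERF negatively curved groups. \emph{J. Algebra}, 304:1090--1100, 2006.

\bibitem{OW} Y.~Ollivier and D.~T. Wise. Cubulating random groups at density less than $1/6$. \emph{Trans. Amer. Math. Soc.}, 363:4701--4733, 2011.

\bibitem{Prasolov} A.~V. Prasolov. Algebraic $K$-theory of Banach algebras. \emph{Dokl. Akad. Nauk BSSR}, 28:677--679, 1984.

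\bibitem{R-exc} D.~A. Ramras. Excision for deformation $K$-theory of free products. \emph{Algebr. Geom. Topol.}, 7:2239--2270, 2007.

\bibitem{R-YM} D.~A. Ramras. Yang--Mills theory over surfaces and the Atiyah--Segal theorem. \emph{Algebr. Geom. Topol.}, 8:2209--2251, 2008.

\bibitem{R-TAS} D.~A. Ramras. The topological Atiyah--Segal map. arXiv:1607.06430.

\bibitem{R} D.~A. Ramras. The homotopy groups of a homotopy group completion. \emph{Israel J. Math.}, 234:81--124, 2019.

\bibitem{Scott} P.~Scott. Subgroups of surface groups are almost geometric. \emph{J. London Math. Soc. (2)}, 17:555--565, 1978.

\bibitem{Sun} H.~Sun. Virtual domination of 3-manifolds. \emph{Geom. Topol.}, 19:2277--2328, 2015.

\bibitem{Willett} R.~Willett. An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps. arXiv:2610.24252, 2026.

\bibitem{Wise} D.~T. Wise. Cubulating small cancellation groups. \emph{Geom. Funct. Anal.}, 14:150--214, 2004.

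\end{thebibliography}
\end{document}
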